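# Global regularity for spherically symmetric viscous flow beyond the energy-critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional compressible Navier–Stokes equations with pressure $\rho^\gamma$ and viscosity proportional to the density. The energy and the Bresch–Desjardins entropy are critical at $\gamma=3$ and supercritical for $\gamma>3$. We prove that there is an absolute constant $\gamma_*>3$ such that, for $1<\gamma\le\gamma_*$, all smooth spherically symmetric data without vacuum generate global smooth solutions. The proof combines a Bresch–Desjardins entropy of degree greater than two with a Morawetz-type estimate whose multiplicative constants do not depend on the data.

## 1. Introduction

Consider, on $\mathbb R^3$,

$$
\rho_t+\operatorname{div}(\rho\mathbf u)=0,\qquad
(\rho\mathbf u)_t+\operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla P=\nu\operatorname{div}(\rho D(\mathbf u)), \tag{1}
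$$

where $P=A_0\rho^\gamma$, $D(\mathbf u)$ is the symmetric gradient, and $(\rho,\mathbf u)\to(\rho_\infty,0)$ at infinity. The system is invariant under

$$
(\rho,\mathbf u)\mapsto(\Lambda^{2/(\gamma-1)}\rho,\ \Lambda\mathbf u)(\Lambda^2t,\Lambda x). \tag{2}
$$

This scaling multiplies the energy and the Bresch–Desjardins (BD) entropy [1] by $\Lambda^{(3-\gamma)/(\gamma-1)}$. For $\gamma>3$, both quantities tend to zero under concentration, so the problem is supercritical.

**Known results.** The following concern large spherically symmetric data in three dimensions.

- Chen, Zhang and Zhu proved global regularity for $1<\gamma<3$ [2]. They treated the vacuum free boundary problem for $4/3<\gamma<3$ [3].
- For BD viscosities $\rho^\alpha$ with $\alpha<1$, the results of [4, 5, 6] lie below the critical line $\gamma=6\alpha-3$.
- The best result for (1) is due to Lei and Liang [7]. They obtain global classical solutions for $1<\gamma\le3+\eta_1$, where $\eta_1>0$ **depends on the initial data**. This settles the critical case, but gives no exponent $\gamma>3$ for which all data are covered.

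To our knowledge, global regularity for all large radial data was open for every fixed $\gamma>3$. We prove it on an interval of supercritical exponents.

**Theorem.** *There is an absolute constant $\gamma_*>3$ with the following property. Let $1<\gamma\le\gamma_*$, let $A_0,\nu,\rho_\infty>0$, and let $k\ge3$ be an integer. Let $(\rho_0,\mathbf u_0)$ be spherically symmetric, with*

$$\inf\rho_0>0,\qquad(\rho_0-\rho_\infty,\mathbf u_0)\in H^k(\mathbb R^3).$$

*Then (1) has a unique global solution with*

$$(\rho-\rho_\infty,\mathbf u)\in C([0,\infty);H^k),\qquad\mathbf u\in L^2_{\rm loc}([0,\infty);H^{k+1}),$$

*and with $\rho$ bounded away from zero on bounded time intervals.*

We do not compute $\gamma_*$. The proof gives a value close to $3$ and does not cover all $\gamma>3$.

**Method.** We start from an idea in [3], which is to estimate higher moments of the velocity and the effective velocity together. Our weight in Section 6 resembles those of [3] in being built from the Lagrangian label and the flow map. In [3], the pressure terms are controlled through the BD bound on the density, which requires $\gamma<3$.

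We instead cancel the leading pressure terms, by evaluating a weak entropy of Lions–Perthame–Tadmor [8] at both velocities. For an entropy of degree $2+\delta$, only a geometric source with a factor $\delta$ remains (Section 4). We then bound this source by the moment and its dissipation, with constants independent of the data. This is done separately for subsonic states, for flow around a dense core, and for thin shells (Sections 5–7).

## 2. Preliminaries

Put $\theta=(\gamma-1)/2$. By rescaling $(t,x)$ and multiplying $\rho$ by a constant, we take $\nu=1$ and $A_0=\theta^2/\gamma$. By (2), we also take $\rho_\infty^\theta=1/100$.

We use the standard local theory for symmetric hyperbolic–parabolic systems [9]. Data as in the theorem have a unique solution in the stated class, for a time depending only on their $H^k$ norm and $\inf\rho_0$. By uniqueness it is spherically symmetric. Let $T_*$ be its maximal time, and **assume for contradiction that $T_*<\infty$**.

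Write $\mathbf u=u\,x/r$, $D_t=\partial_t+u\partial_r$, $\operatorname{div}f=r^{-2}(r^2f)_r$, and $dx=r^2dr$. Set

$$a=\rho^\theta,\qquad c=\theta a,\qquad w=(\log\rho)_r,\qquad v=u+w.$$

Thus $c$ is the sound speed and $v$ is the effective velocity. The equations give

$$
D_t\rho=-\rho\operatorname{div}u,\qquad
\rho D_tu=-\rho c^2w+\operatorname{div}(\rho u_r)-\frac{2\rho u}{r^2},\qquad
D_tv=-c^2w. \tag{3}
$$

On $[0,T]$ with $T<T_*$, the functions $u,u_r,w,\rho-\rho_\infty$ are bounded and tend to zero uniformly at infinity. Their regularity justifies the chain rules and integrations by parts below.

The letter $M$ denotes finite constants that may depend on the data, on $T_*$ and on all parameters, but **not on $T<T_*$**.

Let $\Pi=[P(\rho)-P(\rho_\infty)-P'(\rho_\infty)(\rho-\rho_\infty)]/(\gamma-1)$. The sum of the energy and BD identities is

$$
\frac d{dt}\int\Big(\rho\frac{u^2+v^2}2+2\Pi\Big)dx+\int\rho\Big(u_r^2+c^2w^2+\frac{2u^2}{r^2}\Big)dx=0. \tag{4}
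$$

Hence $\int\rho w^2dx\le M$, and Cauchy–Schwarz gives

$$|\sqrt\rho-\sqrt{\rho_\infty}|\le Mr^{-1/2}. \tag{5}$$

As in [2, 3, 4], continuation goes through a uniform bound on the effective velocity.

**Lemma 1.** *A bound $c^2\le r^{-2}+M$ on $[0,T_*)$ contradicts $T_*<\infty$.*

*Proof.* For $q\ge2$, use (3), $w=v-u$, and $|u|^{q-1}|v|+|u||v|^{q-1}\le|u|^q+|v|^q$. This gives

$$\frac1q\frac d{dt}\int\rho(|u|^q+|v|^q)\,dx\le2\int\rho\,(c^2-r^{-2})|u|^q\,dx\le2M\int\rho|u|^q\,dx.$$

Apply Gronwall's inequality and let $q\to\infty$. Then $u,v,w$ are bounded on $[0,T_*)$. By (5), so is $\phi=\log(\rho/\rho_\infty)$.

Since $\nabla\mathbf u$ is symmetric,

$$\phi_t+\mathbf u\cdot\nabla\phi+\operatorname{div}\mathbf u=0,\qquad
\mathbf u_t-\Delta\mathbf u=(\nabla\phi-\mathbf u)\cdot\nabla\mathbf u-c^2\nabla\phi.$$

Duhamel's formula gives

$$\|\nabla\mathbf u(t)\|_\infty\le M+M\int_0^t(t-\tau)^{-1/2}\|\nabla\mathbf u(\tau)\|_\infty\,d\tau,$$

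so $\nabla\mathbf u$ is bounded. With $(\phi,\mathbf u)$ bounded in $W^{1,\infty}$, the Moser product and commutator inequalities yield

$$\frac d{dt}\|(\phi,\mathbf u)\|_{H^k}^2+\|\nabla\mathbf u\|_{H^k}^2\le M\|(\phi,\mathbf u)\|_{H^k}^2.$$

The solution therefore extends beyond $T_*$. ∎

For $\gamma<3$, (5) and Lemma 1 already prove the theorem. From now on,

$$0<\delta\le\tfrac14,\qquad1\le\theta\le1+\delta,\qquad p=2+\delta.$$

Constants in $\lesssim$, and constants denoted by $C$, are **absolute**. In particular they are independent of $\delta$, $\theta$, $T$ and the data. A subscript, as in $C_\sigma$, indicates the only additional dependence.

Fix $T<T_*$, and write $\iint f=\int_0^T\!\int f\,dx\,dt$. Define $N=|u|+a$, the bounded set $\Omega=\{N\ge1/4\}$, and the finite quantities

$$
X=\sup_{t\le T}\int\mathbf 1_\Omega\,\rho N^p\,dx,\qquad
\mathcal D=\iint_\Omega\rho N^\delta\Big(u_r^2+a^2w^2+\frac{N^2}{r^2}\Big),\qquad
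G=\iint_\Omega\frac{\rho a^2N^{p-1}}r.
$$

Our goal is $G\le M$.

Where $a\ge1/8$ we have $\rho a^2\le M\Pi$. Elsewhere in $\Omega$ we have $a\le|u|$. So (4) gives the first of the following bounds. The second follows by separating $r\le1$ from $r>1$:

$$
\int\mathbf 1_\Omega\,\rho N^2dx\le M,\qquad
\iint_{\{1/4\le N\le L\}}\rho\,(1+r^{-2})\le M\quad\text{for each fixed }L. \tag{6}
$$

## 3. Weak entropies

Let $\lambda=(1+\theta)/(2\theta)$, so that $1/\theta\le\lambda\le1$ and $\lambda\ge9/10$. Let $Z$ be a random variable on $(-1,1)$ with density $\mu$ proportional to $(1-z^2)^{\lambda-1}$. Then

$$
\mu\gtrsim1,\qquad\mathbb P(Z\in J)\lesssim|J|^\lambda\ \text{ for intervals }J,\qquad
\|\mu-\tfrac12\|_{L^1}\to0\ \text{ as }\delta\to0. \tag{7}
$$

Integration by parts gives

$$2\lambda\,\mathbb E[Zf(Z)]=\mathbb E[(1-Z^2)f'(Z)]. \tag{8}$$

Put $s=u+aZ$. For $\psi\in C^2$, evaluated at $s$, define as in [8]

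$$\eta=\mathbb E\psi,\qquad Q=\rho c\,\mathbb E[Z\psi],\qquad A=\mathbb E\psi'',\qquad B=\mathbb E[Z\psi''].$$

Direct differentiation gives $Q_u=\rho^2\eta_\rho$, and (8) gives $Q_\rho=c^2\eta_u$. Therefore (3) implies

$$
\rho D_t\eta+\operatorname{div}(Q-\rho\eta_uu_r)=\frac{2\rho\Gamma}r-\rho\Big(Au_r^2+cBwu_r+\frac{2u\eta_u}{r^2}\Big). \tag{9}
$$

By (8), the geometric source $\Gamma$ has the two forms

$$
\Gamma=c\,\mathbb E[Z(\psi-u\psi')]=\frac{ca}{2\lambda}\,\mathbb E\big[(1-Z^2)(\psi'-s\psi''+aZ\psi'')\big]. \tag{10}
$$

If $\psi$ vanishes on $[-1/4,1/4]$, every term of (9) is supported in $\Omega$.

## 4. A BD entropy of degree $2+\delta$

**Lemma 2.** *If $\delta$ is smaller than an absolute constant, then*

$$X+\mathcal D+\sup_{t\le T}\int\rho(|u|^p+|v|^p)\,dx\le M+C\delta G.$$

*Proof.* Let $m(s)=\max(1,|s|)^\delta$, and choose $\psi''=m$ with $\psi(0)=\psi'(0)=0$. Write $\eta(\xi),A(\xi),B(\xi)$ when $u$ is replaced by $\xi$ at the same density. Let $\bar A,\bar B$ be the averages of $A,B$ over the segment from $u$ to $v$.

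By (3),

$$\rho D_t\eta(v)=-\rho c\,\mathbb E[Z\psi'(v+aZ)]\operatorname{div}u-\rho c^2w\,\eta_u(v).$$

With $u$ in place of $v$, the right side would be $-\operatorname{div}Q+2\rho\Gamma/r$. The difference is $-\rho cw\bar B\operatorname{div}u-\rho c^2w^2\bar A$. Adding (9), we obtain

$$
\rho D_t[\eta(u)+\eta(v)]+\operatorname{div}(2Q-\rho\eta_uu_r)+\rho\mathcal Q=\frac{4\rho\Gamma}r, \tag{11}
$$

where

$$\mathcal Q=Au_r^2+\bar Ac^2w^2+\frac{2u\eta_u}{r^2}+cw\Big((B+\bar B)u_r+\frac{2\bar Bu}r\Big).$$

*Coercivity.* Put $n=|\xi|+a$. Then

$$0\le m(n)-m(\xi+aZ)\le\delta\,m(n)\log\frac n{|\xi+aZ|}.$$

The logarithm has expectation $\lesssim a/n$. This is immediate if $|\xi|\ge2a$, and follows from (7) otherwise. Since $m(n)/n$ is decreasing,

$$\mathbb E|m(\xi+aZ)-m(|\xi|+a)|\lesssim\delta\,m(a). \tag{12}$$

For small $\delta$, it follows that $A(\xi)\ge\frac12m(|\xi|+a)$ and $|B(\xi)|\lesssim\delta\,m(a)$ for every $\xi$.

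On any segment starting at $u$, we have $|\xi|\ge|u|/2$ on at least one third of its length. Also $\eta_u(0)=0$. Hence $\bar A\gtrsim m(N)$ and $u\eta_u\gtrsim m(N)u^2$. For small $\delta$ the cross terms are absorbed, and

$$\mathcal Q\gtrsim m(N)\,(u_r^2+a^2w^2+u^2/r^2).$$

*The source.* We have $|\psi'-s\psi''|\le\delta|s|m(s)$. By (10), (12) and $\mathbb E[(1-Z^2)Z]=0$,

$$|\Gamma|\lesssim\delta a^2Nm(N).$$

Moreover, $\Gamma=0$ where $N\le1$.

*Integration.* Subtract from (11) the same identity for $s^2/2$. The difference has bounded support. Integrate it and add (4). Let $\eta_1$ be generated by the nonnegative convex function $\psi-s^2/2$. Then

$$\sup_{t\le T}\int\rho\Big(\eta_1(u)+\eta_1(v)+\frac{u^2+v^2}2\Big)dx+\iint\rho\mathcal Q\le M+C\delta G.$$

Jensen's inequality and $\psi(\xi)\gtrsim|\xi|^p$ give the moments of $u$ and $v$. Since $\mathbb P(|s|\ge N/2)\gtrsim1$, we have $N^p\lesssim\eta_1(u)+N^2$. With (6), this bounds $X$.

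The remaining part of $\mathcal D$ is $\iint_\Omega\rho a^p/r^2$. Hardy's inequality for $(\sqrt{\rho a^p}-1)_+$, together with (6), bounds it by $M+C\iint_{\{a\ge1\}}\rho a^pw^2$. The last integral is controlled by $\iint\rho\mathcal Q$. ∎

## 5. Subsonic states

We use a variant of the entropy generated by $s|s|$. That entropy comes from [8] and was applied to viscous and radial flows in [10, 11].

**Lemma 3.** *For $0<\sigma\le1/2$,*

$$\iint_{\Omega\cap\{|u|\le(1-\sigma)a\}}\frac{\rho a^{p+1}}r\le M+C_\sigma\delta G.$$

*Proof.* Take $\psi$ odd and zero on $[-1/2,1/2]$, with $\psi''$ continuous and nondecreasing, and $\psi''=m$ on $[1,\infty)$. Then

$$|\eta|\lesssim N^p,\qquad|\eta_u|\lesssim N^{1+\delta},\qquad|A|+|B|\lesssim N^\delta.$$

Integrating (9) gives $\iint\rho\Gamma/r\lesssim X+\mathcal D$.

By symmetry of $Z$,

$$\mathbb E[(1-Z^2)Z\psi'']=\tfrac12\mathbb E\Big[(1-Z^2)|Z|\big(\psi''(u+a|Z|)-\psi''(u-a|Z|)\big)\Big]\ge0.$$

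If $|u|\le(1-\sigma)a$ and $a\ge2/\sigma$, the event $|Z|\ge1-\sigma/2$ contributes at least $C_\sigma^{-1}a^\delta$. Also $|\psi'-s\psi''|\le\delta|s|m(s)+1$. So (10) gives

$$\Gamma\ge C_\sigma^{-1}a^{p+1}\mathbf 1_{\{|u|\le(1-\sigma)a,\ a\ge2/\sigma\}}-Ca^2(\delta N^{p-1}+1)\mathbf 1_\Omega.$$

We have $1\le\delta N^{p-1}$ where $N\ge1/\delta$. Bounded values of $N$ contribute at most $M$, by (6). Lemma 2 completes the proof. ∎

## 6. Flow around a dense core

Define the mean enclosed density and its associated speed by

$$\bar\rho(t,r)=\frac3{r^3}\int_0^r\rho(t,\tau)\tau^2d\tau,\qquad\bar a=\bar\rho^{\,\theta}.$$

The enclosed mass is constant along particle paths, so

$$D_t\bar a=-\frac{3\theta\bar au}r,\qquad\bar a_r=\frac{3\theta\bar a}r\Big(\frac\rho{\bar\rho}-1\Big). \tag{13}$$

**Lemma 4.** *Let $0<\sigma\le1/2$ and $U=\{\bar a>\sigma^{-2}\}$. If $\delta$ is small in terms of $\sigma$ alone, then*

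$$\iint_U\frac{\rho\,\bar a^p|u|}r\le M+(C\sigma+C_\sigma\delta)G.$$

*Proof.* Fix a smooth odd nondecreasing function $H$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Put

$$\varepsilon=\sigma^2,\qquad b=\max(\bar a,1/\varepsilon),\qquad\psi=b^pH\Big(\frac s{\varepsilon b}\Big),\qquad F(\xi)=pH(\xi)-\xi H'(\xi).$$

Because $b$ varies, the right side of (9) gains the terms

$$\rho\eta_bD_tb+Q_bb_r-\rho\eta_{ub}b_ru_r.$$

All terms are supported where $N\ge\varepsilon b/2\ge1/2$. On $U$ we have $\rho/\bar\rho=(a/b)^{1/\theta}\le1+a/b$. Off $U$, the derivatives of $b$ vanish almost everywhere. Hence, on the support,

$$|\eta|\le C_\sigma N^p,\quad|\eta_u|\le C_\sigma N^{1+\delta},\quad|A|+|B|+|\eta_{ub}|\le C_\sigma N^\delta,\quad|b_r|\le C_\sigma N/r.$$

Integrating and using (13), we find

$$\Big|\iint\frac{\rho\mathcal R}r\Big|\le C_\sigma(X+\mathcal D), \tag{14}$$

where, with $F$ and $H$ evaluated at $s/(\varepsilon b)$,

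$$\mathcal R=2\Gamma+3\theta b^p\,\mathbf 1_U\Big(-u\,\mathbb EF+c\Big(\frac\rho{\bar\rho}-1\Big)\mathbb E[ZF]\Big).$$

The total variation of $H$ is $2$. Splitting $\mu=\frac12+(\mu-\frac12)$ and using (7), we get, for $\delta$ small in terms of $\sigma$,

$$a\,\mathbb E[\partial_sH]=\int_{-1}^1\frac d{dz}H\Big(\frac{u+az}{\varepsilon b}\Big)\mu(z)\,dz\le1+\frac{\varepsilon a}b. \tag{15}$$

We also require $\|\mu-\frac12\|_{L^1}\le\sigma$.

We claim that on $U$,

$$
\mathcal R\le-b^p|u|+C\sigma(b^{p+1}+a^{p+1})+C_\sigma a^{p+1}\mathbf 1_{\{|u|\le(1-\sigma)a,\ a>\sigma b\}}. \tag{16}
$$

Both sides are homogeneous in $(u,a,b)$, so we check this with $b=1$.

If $|u|\ge a+\varepsilon$, then $\mathcal R=-3\theta p|u|$. If $|u|<a+\varepsilon$, the first formula in (10) and (15) give

$$\mathcal R\le-3\theta u\,\mathbb EF+2\theta|u|(1+\varepsilon a)+C(a+a^2)\big(|\mathbb E[ZF]|+|\mathbb E[ZH]|\big).$$

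There are three cases.

1. If $a\le\sigma$, then $\mathcal R+|u|\lesssim\sigma$.
2. If $a>\sigma$ and $|u|\le(1-\sigma)a$, then $\mathcal R+|u|\lesssim a+a^2\le C_\sigma a^{p+1}$.
3. If $a>\sigma$ and $|u|>(1-\sigma)a$, then $s\operatorname{sgn}u\ge\varepsilon$ unless $Z\operatorname{sgn}u<-1+2\sigma$. That event has probability $O(\sigma)$. So $\mathbb EF=p\operatorname{sgn}u+O(\sigma)$, while $\mathbb E[ZF]$ and $\mathbb E[ZH]$ are $O(\sigma)$. Hence $\mathcal R\le-(3p-2)\theta|u|+C\sigma(1+a^2)$.

This proves (16).

Off $U$, the function $\mathcal R=2\Gamma$ is supported in $\Omega\cap\{|u|\le a+1\}$, and $|\mathcal R|\le C_\sigma(1+a^2)$. By (6), its contribution to (14) is at most $M+\sigma G$.

To integrate the middle term of (16), put $\ell=1+\theta(p+1)$ and $f=\rho\mathbf 1_{\{\rho\ge1\}}$. On $U$ we have $\bar\rho\ge2$. Thus $\rho\le f+\bar\rho$ and $\bar\rho\le2\bar f$, where

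$$\bar f(r)=3\int_0^1f(\tau r)\tau^2d\tau.$$

Minkowski's inequality gives $\|\bar f\|_{L^\ell(r\,dr)}\lesssim\|f\|_{L^\ell(r\,dr)}$. Therefore

$$\iint_U\frac{\rho(b^{p+1}+a^{p+1})}r\lesssim\iint_U\frac{\rho^\ell+\bar\rho^{\,\ell}}r\lesssim\iint\frac{f^\ell}r\le G.$$

The last term of (16) is supported in $\Omega$ and is controlled by Lemma 3. Combining (14), (16) and Lemma 2 proves the lemma. ∎

## 7. Thin shells

It remains to treat fast flow whose enclosed density is comparatively small.

**Lemma 5.** *For $0<\kappa<1$,*

$$\iint_{\Omega\cap\{|u|\ge a/2,\ \bar a\le\kappa N\}}\frac{\rho a^2N^{p-1}}r\le M+C\kappa^{1/10}(G+X)+C\kappa^{-1}\mathcal D.$$

*Proof.* **Step 1: reduction to one velocity scale.** For dyadic $K\ge1$ and either sign, set

$$\mathcal A_K^\pm=\{K\le\pm u<2K,\ a\le2|u|\},\qquad\chi_K=\mathbb P(K/4\le|s|\le4K),$$

and

$$S_K=K^{-2}\iint\rho\chi_K\Big(\frac{a^2N}r+u_r^2+a^2w^2+\frac{N^2}{r^2}\Big)+\sum_{t\in\{0,T\}}\int\rho\chi_K\,dx.$$

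Each value of $s$ belongs to at most five of these ranges, and $|s|\le N$. Hence

$$\sum_KK^pS_K\lesssim G+\mathcal D+X. \tag{17}$$

We will prove

$$
K^{-1}\iint_{\mathcal A_K^\pm\cap\{\bar a\le6\kappa K,\ r\ge1/(\kappa K)\}}\frac{\rho a^2}r\lesssim\kappa^{1/10}S_K. \tag{18}
$$

This suffices. On $\mathcal A_K^\pm$ we have $K\le N\le6K$, so we can multiply (18) by $K^p$ and sum using (17). Where $r<1/(\kappa K)$ we have $a^2N^{p-1}/r\lesssim\kappa^{-1}N^p/r^2$, which contributes $C\kappa^{-1}\mathcal D$. The remaining states have $|u|<1$ and $N\le3$, and are covered by (6).

Both sides of (18) scale in the same way under (2). We may therefore take $K=1$, and we drop the subscript.

Choose a smooth $\psi_1$ with values in $[0,1]$, equal to $1$ for $\pm s\in[1/2,3]$ and supported in $\pm s\in[1/4,4]$. Put $\psi_2=s\psi_1$. For $i=1,2$, define

$$n_i=\rho\,\mathbb E\psi_i,\qquad q_i=un_i+Q_i=\rho\,\mathbb E[s\psi_i]+(1-\tfrac1\theta)Q_i,\qquad e_i=-\rho u_r\mathbb E\psi_i'.$$

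Equation (9) reads

$$\partial_tn_i+\operatorname{div}(q_i+e_i)=f_i.$$

Write $n=n_1$. By (7), $\chi\lesssim\min(1,a^{-\lambda})$. Since $\lambda\ge1/\theta$,

$$|n_2|\lesssim n\le\rho\chi\lesssim1. \tag{19}$$

We have $N\ge1/4$ wherever $\chi>0$. So (8)–(10) give

$$|f_i|+\frac{|Q_i|+|e_i|}r\lesssim\rho\chi\Big(\frac{a^2N}r+u_r^2+a^2w^2+\frac{N^2}{r^2}\Big). \tag{20}$$

Extend $n_i,q_i,Q_i,e_i,f_i$ by zero outside $0\le t\le T$. This adds point sources in time at $0$ and $T$. Regard $S$ as a measure in $(t,r)$, including its two endpoint terms. We also write $S$ for its total mass. It dominates all the sources, up to an absolute constant.

For dyadic $R$ and $l\in\mathbb Z$, define boxes in the $(t,r)$ plane by

$$\square=[lR,(l+1)R]\times[R,2R],\qquad\square^*=[(l-1)R,(l+2)R]\times[R/2,4R],$$

and put

$$x_\square=R^{-2}\int_{\square^*}n\,dr\,dt,\qquad z_\square=R^{-3}S(\square^*).$$

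**Step 2: summability over scales.** We claim that

$$
\sum_\square R^3z_\square\lesssim S,\qquad
\sup_R\sum_{\square\text{ of size }R}R^3x_\square\lesssim S,\qquad
\sum_\square R^3x_\square^{4/3}\lesssim S. \tag{21}
$$

The first bound follows from bounded overlap.

Write $\pm(q_1+e_1)=j+e$, where $j=\rho\,\mathbb E[|s|\psi_1]$. Then $n/4\le j\le4n$, and $j\le C_1$ by (19). By (20),

$$\int r|e|\,dr\,dt\lesssim S,\qquad\partial_r[r^2(j+e)]=\mp r^2\partial_tn+g. \tag{22}$$

Here $g(r)$ is a measure in $t$ with $\int\|g(r)\|\,dr\lesssim S$.

Integrate (22) over $\mathbb R\times(0,r)$. This gives

$$r^2\int j\,dt\le CS+r^2\int|e|\,dt.$$

Integrating against $dr/r$ on $[R/2,4R]$ proves the second bound in (21).

For the third, let $k_h$ be the Poisson kernel of width $h$ in $t$. For a large absolute constant $L$, set

$$Y=k_{Lr}*(j+e),\qquad y=k_{Lr}*j\in[0,C_1].$$

Let $\Phi$ be the even convex $C^1$ function that equals $|Y|^{4/3}$ for $|Y|\le C_1$ and is affine on each remaining half-line. Define $I(r)=r^2\int\Phi(Y)\,dt$. By (22),

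$$
\begin{aligned}
I'={}&-2r\int\big(Y\Phi'(Y)-\Phi(Y)\big)\,dt\\
&+\int\Phi'(Y)\Big[Lr^2\,\partial_hk_h*(j+e)\mp r^2\,\partial_tk_h*n+k_h*g\Big]_{h=Lr}dt.
\end{aligned}
$$

We estimate the four terms.

- We have $Y\Phi'(Y)-\Phi(Y)=\frac13\min(|Y|,C_1)^{4/3}\ge\frac13y^{4/3}-C|Y-y|$.
- The term with $\partial_hk_h$ is nonpositive. Indeed, $h\mapsto\int\Phi(k_h*f)\,dt$ is nonincreasing, by Jensen's inequality and the semigroup property.
- Since $|\partial_tk_h|\le k_h/h$, the next term is at most $CrL^{-1}\int|\Phi'(Y)|\,y\,dt$. Separating $|Y-y|\le y$ from $|Y-y|>y$ shows that $|\Phi'(Y)|\,y\lesssim y^{4/3}+|Y-y|$.
- The last term is at most $C\|g(r)\|$.

Also $\int|Y-y|\,dt\le\int|e|\,dt$. Fixing $L$ large, we obtain

$$I'+\frac r3\int y^{4/3}dt\lesssim r\int|e|\,dt+\|g(r)\|.$$

Since $I\ge0$ and $I(0+)=0$, it follows that $\int ry^{4/3}\,dr\,dt\lesssim S$.

For $(t,r)\in\square^*$, the lower bound on the Poisson kernel gives

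$$y(t,r)\gtrsim R^{-1}\int_{(l-1)R}^{(l+2)R}n(t',r)\,dt'.$$

Jensen's inequality then gives $R^3x_\square^{4/3}\lesssim\int_{\square^*}ry^{4/3}\,dr\,dt$. Summing proves (21).

**Step 3: interaction within a box.** We use a quantitative form of Tartar's div–curl argument, namely the interaction identity attributed to Varadhan (see [12]).

Fix a box and write $x=x_\square$, $z=z_\square$. Choose a cutoff $0\le\zeta\le1$, equal to $1$ on $\square$ and supported in $\square^*$, with $|\nabla_{t,r}\zeta|\lesssim1/R$. By (19) and (20),

$$\partial_t(\zeta n_i)+\partial_r\big(\zeta(q_i+e_i)\big)=g_i,\qquad\|g_i\|_{\mathcal M(\mathbb R^2)}\lesssim R(x+z).$$

In particular, $\sup_t\int|\zeta n_i|\,dr\lesssim R(x+z)$.

Differentiate $\int_{r'<r}(\zeta n_1)(r')\,(\zeta n_2)(r)\,dr'dr$ in time, and integrate over $[0,T]$. The endpoint and source terms are $O(R^2(x+z)^2)$. The flux terms therefore satisfy

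$$\Big|\int\zeta^2\big[n_1(q_2+e_2)-n_2(q_1+e_1)\big]dr\,dt\Big|\lesssim R^2(x+z)^2.$$

By (19) and Cauchy–Schwarz, the viscous part is bounded by

$$C\Big(\int_{\square^*}n\,dr\,dt\Big)^{1/2}\Big(\int_{\square^*}\rho\chi u_r^2\,dr\,dt\Big)^{1/2}\lesssim R^{3/2}(x+z).$$

If $s'$ is an independent copy of $s$, then

$$n_1q_2-n_2q_1=\tfrac\theta2\rho^2\,\mathbb E\big[\psi_1(s)\psi_1(s')(s-s')^2\big]\ge0.$$

On $\mathcal A^\pm$ we have $a\le4$, and $\psi_1(s)=1$ whenever $|Z|\le1/8$. So on this set $n\gtrsim\rho$ and $n_1q_2-n_2q_1\gtrsim\rho^2a^2$. With $\beta=x+z+R^{-1/2}$, we conclude that

$$\int_{\square\cap\mathcal A^\pm}\rho^2a^2\,dr\,dt\lesssim R^2(x+z)\beta.$$

For $0<\alpha\le1$ we have $\rho a^2\le\alpha^2\rho+\alpha^{-1}\rho^2a^2$, because $a\ge\alpha$ implies $\rho\ge\alpha$. If $\beta\le1$, take $\alpha=\beta^{1/3}$. If $\beta>1$, use $\rho a^2\lesssim n$ on $\mathcal A^\pm$. In both cases,

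$$
G_\square:=\int_{\square\cap\mathcal A^\pm\cap\{\bar a\le6\kappa\}}\rho a^2r\,dr\,dt\lesssim R^3\big[x^{5/3}+z^{5/3}+R^{-1/3}(x+z)\big]. \tag{23}
$$

**Step 4: the small factor.** At a fixed time, the set $\{r\le2R:\bar a\le6\kappa\}$ lies inside its largest radius. The mass enclosed by that radius is at most

$$(6\kappa)^{1/\theta}(2R)^3/3\lesssim\kappa^{1/2}R^3.$$

Thus we also have $G_\square\lesssim\kappa^{1/2}R^3$. Now

$$\min(x^{5/3},\kappa^{1/2})\le\kappa^{1/10}x^{4/3},\qquad\min(z^{5/3},\kappa^{1/2})\le\kappa^{1/5}z.$$

Combining these bounds with (23) gives

$$G_\square\lesssim R^3\big[\kappa^{1/10}(x^{4/3}+z)+R^{-1/3}(x+z)\big].$$

Sum over the boxes with $R\ge1/(2\kappa)$ and apply (21). The total is $\lesssim(\kappa^{1/10}+\kappa^{1/3})S$. This proves (18), and hence the lemma. ∎

## 8. Proof of the theorem

Split the integral $G$ into three regions.

1. Where $|u|\le a/2$, Lemma 3 with $\sigma=1/2$ gives a contribution at most $M+C\delta G$.
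2. Where $|u|>a/2$ and $\bar a\le\kappa N$, Lemmas 5 and 2 give at most $M+C(\kappa^{1/10}+\kappa^{-1}\delta)G$.
3. Where $|u|>a/2$ and $\bar a>\kappa N$, we have $a^2N^{p-1}\lesssim\kappa^{-3}\bar a^p|u|$. Lemma 4 controls the part with $\bar a>\sigma^{-2}$. On the rest, $N\le\kappa^{-1}\sigma^{-2}$, and (6) applies.

Altogether,

$$G\le M+\big(C\kappa^{1/10}+C\kappa^{-3}\sigma+C_{\kappa,\sigma}\delta\big)G.$$

Choose $\kappa$, then $\sigma$, then $\delta$, so that the bracket is at most $1/2$ and Lemmas 2 and 4 apply. **None of these choices depends on the data.** Define $\gamma_*=3+2\delta$, so that $3\le\gamma\le\gamma_*$ is exactly the range $1\le\theta\le1+\delta$.

Since $G$ is finite, $G\le M$ uniformly in $T<T_*$. Lemma 2 and $w=v-u$ then give

$$\sup_{t<T_*}\int|(\rho^{1/p})_r|^p\,dx=p^{-p}\sup_{t<T_*}\int\rho|w|^p\,dx\le M.$$

For $r\le1$, (5) and Hölder's inequality yield

$$\rho^{1/p}(t,r)\le M+M\Big(\int_r^1\tau^{-2/(p-1)}d\tau\Big)^{(p-1)/p}\le Mr^{-(1-\delta)/p}.$$

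Since $\theta(1-\delta)\le1-\delta^2$, and (5) covers $r\ge1$, we obtain

$$c^2\le M\big(1+r^{-2(1-\delta^2)}\big)\le r^{-2}+M'$$

on $[0,T_*)$, for some finite $M'$. Lemma 1 contradicts $T_*<\infty$. The solution is global. ∎
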